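\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\oA}{\overline{\mathsf A}}
\newcommand{\oB}{\overline{\mathsf B}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
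\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{\bf Global anelastic limit for the degenerate compressible Navier--Stokes equations with ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the joint low Mach and low Froude number limit of the three-dimensional compressible Navier--Stokes equations with viscosity proportional to the density. The pressure is $a\vr^\gamma$ with any $\gamma>1$, and there is no drag, capillarity or cold pressure. For fixed viscosity and ill-prepared data, we prove that renormalized weak solutions converge, along a subsequence and globally in time, to a weak solution of the generalized anelastic system. This holds on the torus and in the whole space. If the data converge strongly and the energy inequality holds, the limit is a Leray solution. For finite energy solutions that are not known to be renormalized, we prove convergence on the life span of the strong solution. Earlier results for this system were local in time and required either well-prepared data or vanishing viscosity.
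\end{abstract}

\tableofcontents

\section{Introduction}

We consider a strongly stratified barotropic fluid whose Mach and Froude numbers both equal $\ep\in(0,1]$. Its density $\vr\ge0$ and velocity $u$ solve the \emph{primitive system}
\begin{equation}\label{NS}
\begin{cases}
\p_t\vr+\Div(\vr u)=0,\\
\p_t(\vr u)+\Div(\vr u\otimes u)+\ep^{-2}\nabla p(\vr)-2\mu\Div(\vr\D u)=\ep^{-2}\vr\nabla G .
\end{cases}
\end{equation}
Here $p(\vr)=a\vr^\gamma$ with $a>0$ and $\gamma>1$, $\D u$ is the symmetric gradient, and $\mu>0$ does not depend on $\ep$. Put $P=p/(\gamma-1)$, and let $b$ be a smooth positive static state, that is, $\nabla P'(b)=\nabla G$. We work in the two settings of \cite{CFLZ}:
\begin{itemize}
\item $\Omega=\T^3$ and $G\in C^\infty(\T^3)$;
\item $\Omega=\R^3$, $0\le G\in C_c^\infty(\R^3)$ and $P'(b)=G+P'(\overline\vr)$, where $\overline\vr>0$ is the density at infinity.
\end{itemize}

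\subsection{The target system}

As $\ep\to0$, one expects $\vr\to b$ and $u\to U$, where $U$ solves the \emph{generalized anelastic system}
\begin{equation}\label{AN}
\Div(bU)=0,\qquad \p_tU+U\cdot\nabla U+\nabla\Pi-2\mu b^{-1}\Div(b\D U)=0 .
\end{equation}
There are two obstacles. Ill-prepared data generate acoustic waves of amplitude $O(1)$ and frequency $1/\ep$. In addition, the viscosity vanishes on vacuum, so that $\vr u\otimes u$ is bounded only in $L^\infty_tL^1_x$ and may concentrate.

\subsection{Previous results}

For constant viscosity, the global limit from weak solutions to weak solutions is due to Lions and Masmoudi \cite{LM} when $b$ is constant. The stratified case was treated by Masmoudi \cite{M07} and by Feireisl, M\'alek, Novotn\'y and Stra\v skraba \cite{FMNS}. For unbounded domains see \cite{FKNZ,FJN,DF}.

For degenerate viscosity, most results concern a modified system.
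\begin{enumerate}
\item \textbf{Drag.} Bresch, Gisclon and Lin \cite{BGL} treated well-prepared data with $\gamma=2$. Tang, Wiedemann and Zhu \cite{TWZ} recently treated ill-prepared data on expanding domains, with $G=0$ and with vanishing viscosity and drag. Both limits are strong solutions.
\item \textbf{Capillarity.} Antonelli, Hientzsch and Marcati \cite{AHM} obtained a global weak limit for the quantum Navier--Stokes system in $\R^3$, with $G=0$. They proved the energy inequality for the limit when the data are well prepared.
\item \textbf{Cold pressure.} Fanelli and Zatorska \cite{FZ} obtained a global weak limit on $\T^3$ for ill-prepared data, when the pressure is singular at vacuum.
\end{enumerate}
The unmodified system \eqref{NS} was treated by Chaudhuri, Fanelli, Li and Zatorska \cite{CFLZ}, using the relative $\kappa$-entropy. For well-prepared data on $\T^3$, they proved convergence to the local strong solution of \eqref{AN}. For ill-prepared data in $\R^3$ they assumed $\mu=\mu_\ep\to0$, and obtained the local strong solution of the anelastic Euler system.

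\subsection{Contributions of this paper}

We treat ill-prepared data at fixed viscosity, in both domains. Theorem \ref{T1} is the global result of \cite{FZ} without the cold pressure, together with the energy inequality for the limit. It applies to solutions that are renormalized in the velocity, in the sense of Lacroix-Violet and Vasseur \cite{LV}. Theorem \ref{T2} removes this requirement on the life span of the strong solution.

The main idea is to truncate the velocity at the sound speed $1/\ep$. The Bresch--Desjardins (BD) entropy \cite{BD} makes the gradient of $(\vr/b)^{\gamma/2}$ of size $\ep$, which compensates the size of the truncated velocity. It follows that the subsonic part of the flow is bounded in $L^2_tH^1_x$, and that the rest occupies a set of space-time measure $O(\ep^{10/3})$. This set may still carry kinetic energy of order one. We show that the force it exerts is only $O(\ep^{2/3})$.

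To obtain the energy inequality, we must also exclude a transfer of acoustic energy to the limit flow. On the torus we use a Strichartz estimate to prove an energy \emph{equality} for the resonant acoustic waves. In the whole space we subtract a damped linear wave.

\subsection*{Structure of the paper}

Section \ref{s:res} contains the definitions and the theorems. In Section \ref{s:chain} we identify the defect measure in the renormalized equation. Section \ref{s:unif} gives the estimates for the truncation, and Section \ref{s:ac} rewrites \eqref{NS} as an acoustic system. Theorem \ref{T1} is proved in Sections \ref{s:T} and \ref{s:R}, and Theorem \ref{T2} in Section \ref{s:ws}. Section \ref{s:end} lists what remains open.

\section{Formulation of the main results}\label{s:res}

\subsection{Weak solutions to the primitive system}

We use the convention $(\nabla u)_{ij}=\p_ju_i$ and write
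\[
m=\vr u,\qquad \sigma=\vr/b,\qquad H=P(\vr)-P(b)-P'(b)(\vr-b),\qquad F=\ep^{-2}\big(\nabla p(\vr)-\vr\nabla G\big).
\]
The function $H=P(b)(\sigma^\gamma-1-\gamma(\sigma-1))$ is comparable to $(\sigma^{\gamma/2}-1)^2$. Since $\nabla p(b)=b\nabla G$,
\begin{equation}\label{F}
\ep^2F=p(b)\nabla\sigma^\gamma+(\sigma^\gamma-\sigma)\nabla p(b)
=b\nabla\big(P''(b)(\vr-b)\big)+(\gamma-1)\nabla H .
\end{equation}
The energy is $E_\ep=\int_\Omega(\frac12\vr|u|^2+\ep^{-2}H)\,dx$, and $E_{0,\ep}$ denotes the energy of the data $(\vr_{0,\ep},u_{0,\ep})$.

\begin{Definition}\label{d:weak}
A \emph{weak solution} consists of measurable functions $\vr\ge0$ and $u$, and a matrix field denoted by $\nabla u$, with $u=0$ and $\nabla u=0$ on $\{\vr=0\}$, such that:
\begin{itemize}
\item for every $T>0$,
\[
K_\ep(T):=\operatorname*{ess\,sup}_{0<t<T}\int_\Omega\Big(\vr|u|^2+|\nabla\sqrt\sigma|^2+\frac{H}{\ep^2}\Big)
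+\int_0^T\!\!\int_\Omega\Big(\vr|\nabla u|^2+\frac{|\nabla\sigma^{\gamma/2}|^2}{\ep^2}\Big)<\infty;
\]
\item $\nabla m=\vr\nabla u+u\otimes\nabla\vr$ in the sense of distributions;
\item \eqref{NS} holds in the sense of distributions on $[0,\infty)\times\Omega$, with data $(\vr_{0,\ep},\vr_{0,\ep}u_{0,\ep})$.
\end{itemize}
A family $(\vr_\ep,u_\ep)$ of weak solutions is \emph{bounded} if $\sup_\ep(E_{0,\ep}+K_\ep(T))<\infty$ for every $T$.
\end{Definition}

These are the energy and BD bounds. For $\kappa$-entropy solutions they are derived in \cite[Section 4.2]{CFLZ} from a uniform bound on the initial relative entropy. Vacuum is allowed, also in the data. In some statements we also assume the energy inequality, as in \cite{VY,FZ,AHM}:
\begin{equation}\label{EI}
E_\ep(t)+2\mu\int_0^t\!\!\int_\Omega\vr|\D u|^2\le E_{0,\ep}\qquad\text{for a.e. }t>0 .
\end{equation}

\begin{Definition}\label{d:ren}
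A weak solution is \emph{renormalized} if, for every $T>0$ and $\varphi\in C_c^\infty(\R^3)$,
\begin{equation}\label{ren}
\p_t(\vr\varphi(u))+\Div(\varphi(u)m)+\varphi'(u)\cdot F-2\mu\Div\big(\vr\,\D u\,\varphi'(u)\big)=\nu_\varphi
\end{equation}
in $\mathcal D'((0,T)\times\Omega)$, where $\nu_\varphi$ is a measure of total variation at most $C\|\varphi''\|_{L^\infty}$. The constant $C$ may depend arbitrarily on $T$, on $\ep$ and on the solution.
\end{Definition}

\begin{Remark}
Global weak solutions were first constructed in \cite{VY,LX}. The constructions of \cite{LV,BVY} on $\T^3$ and of \cite{AHS} on $\R^3$ proceed through the renormalized formulation, and \cite{BVY} is the existence theory on which \cite{CFLZ} relies. These papers are written for $G=0$. As in \cite{CFLZ}, we take the family of solutions as given and do not redo the existence theory with a force.
\end{Remark}

\subsection{Solutions to the target system}

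Let $\PP$ be the orthogonal projection of $L^2(b\,dx)$ onto the fields with $\Div(bV)=0$. By elliptic regularity, it is bounded on every $H^k$. A \emph{weak solution} of \eqref{AN} is a weakly continuous map $U:[0,\infty)\to L^2$, with $U\in L^2(0,T;H^1)$ for every $T$ and $\Div(bU)=0$, such that
\[
\Big[\int_\Omega bU\cdot V\Big]_0^t=\int_0^t\!\!\int_\Omega b\big(U\cdot\p_tV+U\otimes U:\nabla V-2\mu\D U:\D V\big)
\]
for all $t>0$ and all $V\in C^1([0,t];H^3)$ with $\Div(bV)=0$. It is a \emph{Leray solution} if, in addition,
\begin{equation}\label{Leray}
\frac12\int_\Omega b|U(t)|^2+2\mu\int_0^t\!\!\int_\Omega b|\D U|^2\le\frac12\int_\Omega b|U(0)|^2\qquad\text{for all }t>0 .
\end{equation}
A \emph{strong solution} on $[0,T]$ is a weak solution on that interval which lies in $L^\infty(0,T;H^3)$.

\subsection{Statement of the main results}

If $E_{0,\ep}$ is bounded, then along a subsequence
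\begin{equation}\label{D1}
\Big(\frac{\vr_{0,\ep}-b}{\ep},\frac{\vr_{0,\ep}u_{0,\ep}}{b}\Big)\longrightarrow Y_0=(s_0,u_0)\in L^2(\Omega;\R^4)\qquad\text{in }\mathcal D'(\Omega);
\end{equation}
see Lemma \ref{l:trunc}. We say that the data \emph{converge strongly} if moreover
\begin{equation}\label{D2}
E_{0,\ep}\longrightarrow\frac12\int_\Omega\big(P''(b)s_0^2+b|u_0|^2\big).
\end{equation}
Both the well-prepared and the ill-prepared data of \cite{CFLZ} satisfy \eqref{D1} and \eqref{D2}.

\begin{Theorem}[Global convergence]\label{T1}
Let $\Omega=\T^3$ or $\R^3$, $\gamma>1$ and $\mu>0$. Let $(\vr_\ep,u_\ep)$ be a bounded family of renormalized solutions whose data satisfy \eqref{D1}. Every sequence $\ep\to0$ has a subsequence for which there is a global weak solution $U$ of \eqref{AN}, with $U(0)=\PP u_0$, having the following properties for all $T>0$.
\begin{enumerate}
\item[(a)] $\vr_\ep-b\to0$ in $L^\infty(0,T;L^2+L^\gamma)$, and $\sqrt{\vr_\ep}u_\ep\to\sqrt b\,U$ weakly-$*$ in $L^\infty(0,T;L^2)$.
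\item[(b)] If $\Omega=\R^3$, then $\sqrt{\vr_\ep}u_\ep\to\sqrt b\,U$ strongly in $L^2(0,T;L^2_{\rm loc})$.
\item[(c)] If \eqref{EI} and \eqref{D2} hold, then $U$ is a Leray solution.
\end{enumerate}
\end{Theorem}

The right-hand side of \eqref{Leray} in (c) is the energy of $\PP u_0$ alone, with no acoustic contribution. By weak--strong uniqueness, the whole family then converges to the strong solution for as long as the latter exists. The next theorem gives this conclusion without renormalization.

\begin{Theorem}[Solutions that need not be renormalized]\label{T2}
Let $\Omega=\T^3$ or $\R^3$, $\gamma>1$ and $\mu>0$. Let $(\vr_\ep,u_\ep)$ be a bounded family of weak solutions satisfying \eqref{EI}, \eqref{D1} and \eqref{D2}. If $\Omega=\T^3$, assume also $Y_0\in H^2$. Let $U^*$ be a strong solution of \eqref{AN} on $[0,T]$ with $U^*(0)=\PP u_0$.

Then (a) and (b) hold on $(0,T)$ for the whole family, with $U=U^*$. On the torus,
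\[
\sqrt{\vr_\ep}u_\ep-\sqrt b\,(U^*+w_\ep)\longrightarrow0\qquad\text{in }L^2((0,T)\times\T^3),
\]
where $w_\ep$ is the acoustic corrector of Section \ref{s:ws}. It vanishes if $s_0=0$ and $\Div(bu_0)=0$.
\end{Theorem}

In the proofs we fix $T$; a diagonal argument then covers all times. We usually drop the index $\ep$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $\ep$.

\section{Chain rule for the momentum equation}\label{s:chain}

Fix $\theta\in C_c^\infty(\R^3;[0,1])$ with $\theta=1$ for $|\xi|\le\frac12$ and $\theta=0$ for $|\xi|\ge1$. The truncations $\beta_k(\xi)=\theta(\xi/2k)\,\xi$ satisfy
\[
\beta_k(\xi)=\xi\ \text{ for }|\xi|\le k,\qquad |\beta_k(\xi)|\le\min\{|\xi|,2k\},\qquad |\beta_k'|\le C,\qquad|\beta_k''|\le C/k .
\]

For a.e.\ $t$, both $\vr$ and $m$ belong to $W^{1,1}_{\rm loc}$. Let $\psi$ be smooth and constant outside a compact subset of $\R^3$, and let $\chi\in C_c^\infty(0,\infty)$. With the notation $\nabla\psi(u):=\psi'(u)\nabla u$, we have
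\begin{equation}\label{chain}
\begin{gathered}
\nabla\big(\chi(\sigma)\psi(u)\big)=\chi'(\sigma)\psi(u)\nabla\sigma+\chi(\sigma)\nabla\psi(u),\\
\nabla\big(\vr\psi(u)\big)=\psi(u)\nabla\vr+\vr\nabla\psi(u),\qquad
\Div\big(\psi(u)m\big)=\psi(u)\Div m+m\cdot\nabla\psi(u).
\end{gathered}
\end{equation}
The first formula is the usual chain rule for a $C^1$ Lipschitz function of $(\sigma,m/b)$. For the second, apply that rule to $g(\vr)\psi(m/\vr)$, where $g$ vanishes near $0$ and $0\le g'\le1$, and let $g'\to1$. The third follows from the second, applied to $(\psi(\xi)-\psi(\infty))\xi$.

The next lemma shows that the constant in Definition \ref{d:ren} is automatically controlled by the dissipation.

\begin{Lemma}\label{l:chain}
For a renormalized solution and $\varphi\in C_c^\infty(\R^3)$, one has $\nu_\varphi=-2\mu\vr\,\D u:\big(\varphi''(u)\nabla u\big)$.
\end{Lemma}

\begin{proof}
Here $\ep$ is fixed. Put $w=\beta_n(u)$ and $g=2\mu\vr\beta_n'(u)\D u$. By \eqref{ren} and \eqref{chain},
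\[
\p_t\vr=-\Div m,\qquad \p_t(\vr w)=f+\Div g+\nu_{\beta_n},\qquad f:=-w\Div m-(m\cdot\nabla)w-\beta_n'(u)F .
\]
The functions $\Div m$ and $f$ are locally integrable and vanish a.e.\ on $\{\vr=0\}$.

Let $(\cdot)_\eta$ denote mollification in $(t,x)$ with a nonnegative kernel. Set $\tilde\vr=\vr_\eta+\eta$ and $\tilde w=(\vr w)_\eta/\tilde\vr$. Then $|\tilde w|\le2n$, and $\tilde w\to w$ a.e.\ on $\{\vr>0\}$ as $\eta\to0$. Moreover,
\begin{equation}\label{moll}
\p_t\big(\tilde\vr\varphi(\tilde w)\big)=-\big(\varphi(\tilde w)-\varphi'(\tilde w)\cdot\tilde w\big)(\Div m)_\eta+\varphi'(\tilde w)\cdot\big(f_\eta+\Div g_\eta+(\nu_{\beta_n})_\eta\big).
\end{equation}
The terms containing $(\Div m)_\eta$ and $f_\eta$ converge in $L^1_{\rm loc}$, since their coefficients are bounded. The term containing $\nu_{\beta_n}$ has $L^1$ norm at most $C/n$. The remaining term is
\[
\varphi'(\tilde w)\cdot\Div g_\eta=\Div\big(g_\eta^{\,t}\varphi'(\tilde w)\big)-g_\eta:\big(\varphi''(\tilde w)\nabla\tilde w\big),
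\]
and only the last product needs an argument.

Let $h=\sqrt\vr|\nabla u|+|\nabla\sqrt\vr|\in L^2_{\rm loc}$. By \eqref{chain}, $|g|+|\nabla(\vr w)|+|\nabla\vr|\le C_n\sqrt\vr\,h$. We also have
\[
\tilde\vr\nabla\tilde w=(\nabla(\vr w))_\eta-\tilde w\otimes(\nabla\vr)_\eta,\qquad
\big((\sqrt\vr\,h)_\eta\big)^2\le\tilde\vr\,(h^2)_\eta .
\]
Hence $|g_\eta||\nabla\tilde w|\le C_n(h^2)_\eta$. This majorant converges in $L^1_{\rm loc}$, and tends to zero a.e.\ on $\{\vr=0\}$. On $\{\vr>0\}$ we have $\nabla\tilde w\to\nabla w$ a.e. By generalized dominated convergence, the product tends to $g:(\varphi''(w)\nabla w)$ in $L^1_{\rm loc}$.

Letting $\eta\to0$ in \eqref{moll} and using \eqref{chain}, we find that
\[
\p_t(\vr\varphi(w))+\Div(\varphi(w)m)+\varphi'(w)\cdot\beta_n'(u)F-\Div\big(g^t\varphi'(w)\big)+g:\big(\varphi''(w)\nabla w\big)
\]
is a measure of total variation at most $C/n$. As $n\to\infty$, $w\to u$ pointwise and $\beta_n'(u)\to I$ pointwise and boundedly. The lemma follows by dominated convergence.
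\end{proof}

\section{Uniform bounds and truncation at the sound speed}\label{s:unif}

From now on we consider a bounded family of weak solutions. Renormalization enters only through Proposition \ref{p:key}.

\subsection{The exceptional set}

Fix $\chi\in C_c^\infty((\frac12,2);[0,1])$ with $\chi=1$ on $[\frac34,\frac54]$. Define
\[
\cN=\big\{(t,x)\in(0,T)\times\Omega:\ |\sigma-1|>\tfrac14\ \text{ or }\ \ep|u|>1\big\},\qquad R=\one_\cN\,\vr u\otimes u .
\]
The matrix $R$ is nonnegative and bounded in $L^\infty_tL^1_x$.

\begin{Lemma}\label{l:N}
We have
\[
\operatorname*{ess\,sup}_t\int_\Omega(1+\sigma^\gamma)\one_\cN\lesssim\ep^2,\qquad
\iint_\cN(1+\sigma^\gamma)\lesssim\ep^{10/3}.
\]
Consequently,
\begin{equation}\label{Nest}
\iint_\cN\vr\big(|u|+|\nabla u|\big)\lesssim\ep^{5/3},\qquad \iint_\cN|F|\lesssim\ep^{2/3}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $f=|\sigma^{\gamma/2}-1|+\chi(\sigma)(1-\theta(\ep u))$. By \eqref{chain},
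\[
f\lesssim\sqrt H+\ep\sqrt\vr|u|,\qquad|\nabla f|\lesssim|\nabla\sigma^{\gamma/2}|+\ep\sqrt\vr|\nabla u| .
\]
Thus $f/\ep$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, which embeds in $L^{10/3}_{t,x}$. On $\cN$ we have $1+\sigma^\gamma\lesssim f^2\lesssim f^{10/3}$. This proves the first two bounds.

The first part of \eqref{Nest} follows by the Cauchy--Schwarz inequality. For the second, \eqref{F} gives
\[
\ep^2\iint_\cN|F|\lesssim\iint_\cN\big(\sigma^{\gamma/2}|\nabla\sigma^{\gamma/2}|+1+\sigma^\gamma\big)\lesssim\ep^{5/3}\ep+\ep^{10/3}. \qedhere
\]
\end{proof}

\subsection{The truncated unknowns}

Set
\[
\widehat Y=\Big(\frac{\vr-b}{\ep},\frac mb\Big),\qquad Y=(s,z)=\chi(\sigma)\Big(\frac{\vr-b}{\ep},\beta_{1/\ep}(u)\Big).
\]

\begin{Lemma}\label{l:trunc}
The family $Y$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and $\|\widehat Y-Y\|_{L^\infty_tL^1_x}\lesssim\ep$. For the initial data, likewise, $\|Y\|_{L^2}\lesssim1$ and $\|\widehat Y-Y\|_{L^1}\lesssim\ep$. Each of the functions
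\begin{equation}\label{errors}
\vr u\otimes u-R-bz\otimes z,\qquad \frac H{\ep^2}-\frac12P''(b)s^2,\qquad \vr\D u-b\D z,\qquad \big|\sqrt\vr u\one_{\cN^c}-\sqrt b\,z\big|^2
\end{equation}
is $O(\ep)$ in $L^1((0,T)\times\Omega)$.
\end{Lemma}

\begin{proof}
We have $|Y|\lesssim\ep^{-1}\sqrt H+\sqrt\vr|u|$ and $|Y|\lesssim\ep^{-1}$. Since $|\beta_{1/\ep}|\le2/\ep$, \eqref{chain} gives
\[
|\nabla Y|\lesssim|Y|+\sqrt\vr|\nabla u|+\ep^{-1}|\nabla\sigma^{\gamma/2}| .
\]
This proves the first claim. In particular, $Y$ is bounded in $L^3_{t,x}$.

Outside $\cN$ we have $z=u$, $\nabla z=\nabla u$ and $\vr=b+\ep s$. Hence
\[
|\widehat Y-Y|\lesssim\ep|s||z|+\big(\ep^{-1}(1+\sigma^\gamma)+\vr|u|\big)\one_\cN ,
\]
which is $O(\ep)$ in $L^\infty_tL^1_x$ by the first bound of Lemma \ref{l:N}. These fixed-time estimates use only the energy, so they also apply to the data.

Outside $\cN$, the functions \eqref{errors} are bounded by $C\ep|s|(|Y|^2+|\nabla z|)$, whose integral is $O(\ep)$. On $\cN$ they are bounded by $C(\ep^{-2}(1+\sigma^\gamma)+\vr|\nabla u|+|\nabla z|)$. By Lemma \ref{l:N}, the integral of this function over $\cN$ is $O(\ep^{4/3})$.
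\end{proof}

The convergence of $\vr$ in (a) follows from Lemmas \ref{l:N} and \ref{l:trunc}. Also $\|\sqrt\vr u\one_\cN\|_{L^\infty_tL^1_x}\lesssim\ep$, so $\sqrt\vr u$ and $\sqrt b\,z$ have the same weak limits.

\subsection{The force exerted by the exceptional set}

We write $\|\cdot\|_k$ for the $H^k$ norm. A \emph{test function} is an element $Z$ of $C([0,T];H^3)\cap C^1([0,T];H^2)$, which may depend on $\ep$. We put
\[
\tn Z=\sup_{t\le T}\big(\|Z\|_3+\ep\|\p_tZ\|_2\big).
\]

\begin{Proposition}\label{p:key}
If the solutions are renormalized, then for every test vector field $V$ and every $t\le T$,
\[
\Big|\int_0^t\!\!\int_\Omega R:\nabla V\Big|\lesssim\ep^{2/3}\tn V .
\]
\end{Proposition}

\begin{proof}
Let $q=\vr\beta_{1/\ep}(u)$ and $\Theta=I-\beta_{1/\ep}'(u)$. Subtracting \eqref{ren} from the momentum equation gives
\[
\p_t(m-q)+\Div\big((m-q)\otimes u\big)+\Theta F-2\mu\Div(\Theta\vr\D u)=-\nu_{\beta_{1/\ep}} .
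\]
By Lemma \ref{l:chain}, the right-hand side is $O(\ep)$ in $L^1_{t,x}$. Both $m-q$ and the bounded matrix $\Theta$ vanish outside $\cN$. Moreover,
\[
|m-q|\le\vr|u|\one_\cN,\qquad |(m-q)\otimes u-R|=|q\otimes u|\one_\cN\le2\ep^{-1}\vr|u|\one_\cN .
\]
If $V$ vanishes near the times $0$ and $t$, then \eqref{Nest} yields
\[
\Big|\int_0^t\!\!\int_\Omega R:\nabla V\Big|\lesssim\ep^{5/3}\|\p_tV\|_{L^\infty}+\ep^{2/3}\big(\|V\|_{L^\infty}+\|\nabla V\|_{L^\infty}\big)\lesssim\ep^{2/3}\tn V .
\]
In general, cut $V$ off on time intervals of length $\ep$ at the two ends. This increases $\tn V$ by at most a constant factor, and changes the integral by $O(\ep\tn V)$.
\end{proof}

\section{The acoustic system}\label{s:ac}

\subsection{Weak formulation and energy inequality}

Let $X=L^2(\Omega;\R\times\R^3)$, with elements $Z=(\zeta,V)$, inner product
\[
\la Z_1,Z_2\ra=\int_\Omega\big(P''(b)\zeta_1\zeta_2+bV_1\cdot V_2\big),
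\]
and norm $\|\cdot\|$. We identify a vector field $V$ with $(0,V)$. The operator
\[
\cL(\zeta,V)=\big(\Div(bV),\nabla(P''(b)\zeta)\big)
\]
is skew-adjoint, and we put $S(\tau)=e^{-\tau\cL}$. There is an invariant orthogonal splitting $X=X_s\oplus X_a$, where $X_s$ is the range of $\PP$ and $X_a=\{(\zeta,V):V\text{ is a gradient}\}$. On $X_s$ we have $\cL=0$. On $X_a$, elliptic regularity shows that $\|Z\|_k$ is equivalent to $\|Z\|+\|\cL^kZ\|$. Hence $S(\tau)$ is bounded on every $H^k$, uniformly in $\tau$.

Define
\[
\A(Z_1,Z_2)=2\mu\int_\Omega b\,\D V_1:\D V_2,\qquad
\B(Z_1,Z_2,Z_3)=\int_\Omega\Big(bV_1\otimes V_2:\D V_3+\frac12p''(b)\zeta_1\zeta_2\Div V_3\Big).
\]
The form $\B$ is symmetric in its first two arguments and continuous on $(H^1)^3$. We also have
\begin{equation}\label{forms}
|\A(Z_1,Z_2)|\lesssim\|Z_1\|\|Z_2\|_2,\qquad|\B(Z_1,Z_2,Z_3)|\lesssim\|Z_1\|\|Z_2\|\|\nabla Z_3\|_{L^\infty}.
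\end{equation}

Test the two equations of \eqref{NS} with $P''(b)\zeta/\ep$ and $V$, and use the second expression in \eqref{F} and Lemma \ref{l:trunc}. For a.e.\ $t$ and every test function $Z=(\zeta,V)$, we obtain
\begin{equation}\label{W}
\Big[\la\widehat Y,Z\ra\Big]_0^t=\int_0^t\Big(\la\widehat Y,\p_tZ+\ep^{-1}\cL Z\ra+\B(Y,Y,Z)-\A(Y,Z)+\int_\Omega R:\nabla V\Big)+O(\ep\tn Z).
\end{equation}
The pairings make sense because $\widehat Y\in L^2+L^1$ and $H^2\subset L^\infty$. On $\R^3$, test functions without compact support are admissible by density.

Assume next \eqref{EI} and \eqref{D2}. Insert $|\D u|^2\ge2\D u:\D V-|\D V|^2$ in \eqref{EI} and apply Lemma \ref{l:trunc}. Along a subsequence, the first two functions in \eqref{errors} tend to zero in $L^1_x$ for a.e.\ $t$. Therefore, for a.e.\ $t$ and any family $Z$ with $\tn Z\lesssim1$,
\begin{equation}\label{E}
\frac12\|Y(t)\|^2+\frac12\int_\Omega\tr R(t)+\int_0^t\big(2\A(Y,Z)-\A(Z,Z)\big)\le\frac12\|Y_0\|^2+o(1).
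\end{equation}

\subsection{Compactness}

We use the following consequence of Rellich's theorem.
\begin{itemize}
\item[(C)] If $f_\ep$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and $\la f_\ep,e\ra\to0$ in $L^2(0,T)$ for all $e$ in a dense subset of $X$, then $f_\ep\to0$ in $L^2_tL^2_{\rm loc}$.
\end{itemize}

Following Schochet \cite{Sch}, we filter out the oscillations. Take $Z=S(t/\ep)e$ in \eqref{W}, with $e\in H^3$. The increment of $\la S(-t/\ep)Y(t),e\ra$ between times $t$ and $t'$ is then $O(|t-t'|^{1/2}+\ep)$. By the Arzel\`a--Ascoli argument, along a subsequence,
\begin{equation}\label{filter}
S(-t/\ep)Y(t)\rightharpoonup U(t)+W(t)\in X_s\oplus X_a\qquad\text{for a.e. }t .
\end{equation}
The limit is weakly continuous, belongs to $L^\infty_tL^2_x\cap L^2_tH^1_x$, and equals $Y_0$ at $t=0$. In particular $U(0)=\PP u_0$. By (C), the convergence is strong in $L^2_tL^2_{\rm loc}$, and so is the convergence $\PP z\to U$.

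Along this subsequence we define the bounded nonnegative function
\[
d(t)=\limsup_{\ep\to0}\int_\Omega\tr R(t)\,dx .
\]

\section{Singular limit on the torus}\label{s:T}

Let $\Omega=\T^3$. The averaged system below was studied for constant $b$ by Masmoudi \cite{M01} and Danchin \cite{Da}, using the explicit form of the resonances. For general $b$ we use a Strichartz estimate instead.

\subsection{The averaged forms}

On $X_a$, the operator $\cL$ has compact resolvent. Let $\Pi_n$ be its spectral projection for the eigenvalues of modulus at most $n$; its range is a finite-dimensional space of smooth functions. For $Z\in H^k$, the map $\tau\mapsto S(\tau)Z$ is a uniform limit in $H^k$ of trigonometric polynomials. Writing $\cM f=\lim_{L\to\infty}L^{-1}\int_0^Lf(\tau)\,d\tau$, we may therefore define
\[
\oA(Z_1,Z_2)=\cM\,\A(SZ_1,SZ_2),\qquad\oB(Z_1,Z_2,Z_3)=\cM\,\B(SZ_1,SZ_2,SZ_3).
\]

We recall the Strichartz estimate on a compact three-dimensional manifold \cite{Ka,MSS}. If $c\in C^\infty(\T^3)$ is positive and $\p_\tau^2f-c^2\Delta f=g$ on $(0,1)\times\T^3$, then
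\[
\|f\|_{L^4_{\tau,x}}\lesssim\|f\|_{L^\infty_\tau H^{1/2}}+\|\p_\tau f\|_{L^\infty_\tau H^{-1/2}}+\|g\|_{L^1_\tau H^{-1/2}} .
\]
Let $Z\in X_a$. The velocity component of $SZ$ is a gradient. Hence each component of $SZ$ solves such an equation with $c^2=p'(b)$, where $g$ is a first order operator applied to $SZ$. Apply the estimate to $SZ$ and to $\nabla SZ$ on each unit time interval, and use $\|f\|_{H^{1/2}}^2\le\|f\|_0\|f\|_1$. This gives
\begin{equation}\label{Str}
\cM\|SZ\|_{W^{j,4}}^2\lesssim\|Z\|_j\|Z\|_{j+1},\qquad j=0,1,\quad Z\in X_a .
\end{equation}

\begin{Lemma}\label{l:av}
Let $U,V\in X_s\cap H^1$, $W\in X_a\cap H^1$ and $Z\in H^1$.
\begin{enumerate}
\item[(i)] $\oB(W,W,Z)=\cM\la\Gamma(SW),\cL SZ\ra$, where $\Gamma(\zeta,w)=\Big(\dfrac{|w|^2+P'''(b)\zeta^2}{2P''(b)},\dfrac{\zeta w}b\Big)$.
\item[(ii)] $|\oB(W,W,Z)|\lesssim\|W\|\|W\|_1\|Z\|_1$.
\item[(iii)] $\oA(U,W)=\oB(U,V,W)=\oB(U,W,V)=\oB(W,W,V)=0$.
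\item[(iv)] $\oB(U,W,W)=\oB(W,W,W)=0$, and $\oB(Z,Z,Z)=0$.
\item[(v)] $\oA(W,\Pi_nW)=\oA(\Pi_nW,\Pi_nW)$ and $\oB(U,W,\Pi_nW)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By continuity, we may assume that $W$ has finitely many modes. Let $(\zeta,w)=S(\tau)W$. Then $\p_\tau\zeta=-\Div(bw)$, $\p_\tau w=-\nabla(P''(b)\zeta)$ and $w\cdot\nabla w=\frac12\nabla|w|^2$. Since $p''(b)=P''(b)+bP'''(b)$,
\[
\nabla\big(\tfrac12p''(b)\zeta^2\big)=\zeta\nabla(P''(b)\zeta)+\tfrac12b\nabla\big(P'''(b)\zeta^2\big).
\]
We obtain an identity of the type used in \cite{LM,M07}:
\[
\Div(bw\otimes w)+\nabla\big(\tfrac12p''(b)\zeta^2\big)=-\p_\tau(\zeta w)+\tfrac12b\nabla\big(|w|^2+P'''(b)\zeta^2\big).
\]
Multiply it by the velocity component of $SZ$, take the mean, and integrate by parts in $x$ and $\tau$. This proves (i). Then (ii) follows from \eqref{Str}.

The first three quantities in (iii) are means of linear functions of $w$, and $\cM w=0$. The last vanishes by (i), since $\cL V=0$.

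Since $\nabla w$ is symmetric, $\B(U,SW,SW)=\frac12\int bU\cdot\nabla|w|^2=0$. By (i),
\[
\oB(W,W,W)=-\cM\,\p_\tau\int_\Omega\Big(\frac12\zeta|w|^2+\frac16P'''(b)\zeta^3\Big)=0 .
\]
Also $\B(U,U,U)=0$. Splitting $Z$ along $X_s\oplus X_a$ and using (iii), we obtain (iv).

Finally, $S\Pi_nW$ and $S(1-\Pi_n)W$ have no frequency modulus in common. Any bilinear expression in these two functions therefore has mean zero. Together with (iv), this gives (v).
\end{proof}

\subsection{Passage to the limit}

Put $\Xi=U+W$, with $U$ and $W$ as in \eqref{filter}. Then $Y-S(t/\ep)\Xi(t)\to0$ in $L^2_{t,x}$. In particular $z\rightharpoonup U$, which proves (a).

Let $Z\in C^1([0,T];H^3)$, and use $S(t/\ep)Z(t)$ in \eqref{W}. By \eqref{forms}, we may replace $Y$ by $S(t/\ep)\Xi$ in $\A$ and $\B$. With an arbitrarily small error, uniform in $\ep$, we may then replace the $X_a$ components of $\Xi$ and $Z$ by their images under $\Pi_n$. The Riemann--Lebesgue lemma shows that the integrals converge to their averages. Applying Fatou's lemma to the term with $R$, we get
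\begin{equation}\label{LW}
\Big|\Big[\la\Xi,Z\ra\Big]_0^t-\int_0^t\big(\la\Xi,\p_tZ\ra+\oB(\Xi,\Xi,Z)-\oA(\Xi,Z)\big)\Big|\le C\int_0^td\,\|Z\|_3 .
\end{equation}
For renormalized solutions, Proposition \ref{p:key} shows that the left-hand side of \eqref{LW} is zero. Taking $Z$ with values in $X_s$ and using Lemma \ref{l:av}(iii), we conclude that $U$ is then a weak solution of \eqref{AN}.

If \eqref{EI} and \eqref{D2} hold, use the same test function in \eqref{E}. Let $\ep\to0$, and then $Z\to\Xi$ in $L^2_tH^1_x$. With or without renormalization, this gives
\begin{equation}\label{LE}
\frac12\|\Xi(t)\|^2+\frac12d(t)+\int_0^t\oA(\Xi,\Xi)\le\frac12\|\Xi(0)\|^2\qquad\text{for a.e. }t .
\end{equation}

\subsection{Energy equality for the acoustic waves}

Assume the hypotheses of Theorem \ref{T1}(c), so that the left-hand side of \eqref{LW} vanishes. Taking $Z$ constant in the range of $\Pi_n$, we see that $\Pi_nW$ is absolutely continuous in time. By Lemma \ref{l:av}(iii) and (v),
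\[
\frac12\|\Pi_nW(t)\|^2+\int_0^t\oA(\Pi_nW,\Pi_nW)=\frac12\|\Pi_nW(0)\|^2+\int_0^t\oB(W,W,\Pi_nW).
\]
The last integrand tends to $\oB(W,W,W)=0$ for a.e.\ time. By Lemma \ref{l:av}(ii), it is bounded by $C\|W\|\|W\|_1^2\in L^1(0,T)$. Hence
\[
\frac12\|W(t)\|^2+\int_0^t\oA(W,W)=\frac12\|W(0)\|^2 .
\]
Subtract this from \eqref{LE}, and note that $\oA(\Xi,\Xi)=\A(U,U)+\oA(W,W)$. We obtain \eqref{Leray} for a.e.\ $t$, and for every $t$ by weak continuity. This proves Theorem \ref{T1} on the torus.

\section{Singular limit in the whole space}\label{s:R}

\subsection{Dispersion and passage to the limit}

Let $\Omega=\R^3$ and $\mathcal T=-P''(b)\Div(b\nabla\,\cdot\,)$. We use the dispersive estimate of Feireisl, Jin and Novotn\'y \cite{FJN}, in the form recalled in \cite[Section 6.1]{CFLZ}; see also \cite{DF}. Let $f,g\in C_c^\infty$, and let $M_\delta\in C_c^\infty(0,\infty)$ be a cut-off equal to $1$ on $(\delta,1/\delta)$. If $Z=(\zeta,\nabla\Phi)$ with $P''(b)\zeta=M_\delta(\sqrt{\mathcal T})f$ and $\Phi=M_\delta(\sqrt{\mathcal T})g$, then
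\begin{equation}\label{disp}
\lim_{\ep\to0}\int_0^T\|S(t/\ep)Z\|_{W^{2,\infty}}\,dt=0 .
\end{equation}
Such $Z$ are dense in $X_a\cap H^4$, and $S$ is uniformly bounded on $H^4\subset W^{2,\infty}$. So \eqref{disp} holds for all $Z\in X_a\cap H^4$. By approximation with step functions, it also holds for $Z=Z(t)\in C([0,T];X_a\cap H^4)$.

Fix $e\in X_a\cap H^4$ and a small $\delta>0$. For a.e.\ $t_0<t<t_0+\delta$, apply \eqref{W} to $t'\mapsto S((t'-t)/\ep)e$:
\[
\la Y(t),e\ra=\big\la Y(t_0),S((t_0-t)/\ep)e\big\ra+O(\delta^{1/2}+\ep).
\]
Consider the operator $y\mapsto\la y,S((t_0-\cdot)/\ep)e\ra$ from $X$ to $L^2(t_0,t_0+\delta)$. By the $TT^*$ argument and Schur's test, its squared norm is at most $2\int_0^\delta|\la S(t/\ep)e,e\ra|\,dt$. This tends to zero by \eqref{disp} and the density of $L^1\cap L^2$ in $L^2$.

Summing over consecutive intervals gives $\limsup_\ep\int_0^T|\la Y,e\ra|^2\lesssim\delta$, and $\delta$ is arbitrary. By (C), the $X_a$ component of $Y$ tends to zero in $L^2_tL^2_{\rm loc}$. Therefore
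\begin{equation}\label{loc}
Y\longrightarrow(0,U)\qquad\text{in }L^2(0,T;L^2_{\rm loc}),
\end{equation}
which proves (a).

Now take $Z\in C^1([0,T];X_s\cap H^3)$ in \eqref{W}. Since $\nabla Z\to0$ at infinity, uniformly in $t$, \eqref{loc} suffices to pass to the limit. We obtain \eqref{LW} for such $Z$, with the conventions
\begin{equation}\label{conv}
\Xi=U,\qquad\oA=\A,\qquad\oB=\B\qquad\text{when }\Omega=\R^3 .
\end{equation}
For renormalized solutions the left-hand side of \eqref{LW} again vanishes, so $U$ is a weak solution of \eqref{AN}.

To prove (b), let $\lambda$ be a vague limit point of the measures $(\int_0^T\tr R\,dt)\,dx$. It is a finite measure. Apply Proposition \ref{p:key} to $V=\theta(x/n)x$, whose gradient is bounded uniformly in $n$ and equals $I$ for $|x|\le n/2$. Since $R\ge0$,
\[
\lambda\big(\{|x|<n/2\}\big)\le C\lambda\big(\{n/2\le|x|\le n\}\big)\longrightarrow0\qquad\text{as }n\to\infty .
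\]
Thus $\lambda=0$, and $\sqrt\vr u\one_\cN\to0$ in $L^2_tL^2_{\rm loc}$. Together with \eqref{loc} and Lemma \ref{l:trunc}, this gives (b).

\subsection{Removal of the acoustic energy}

Assume \eqref{EI} and \eqref{D2}. We prove \eqref{LE}, with the conventions \eqref{conv} and without using renormalization. This implies (c).

Let $Z_0\in X_a$ belong to every $H^k$. Put $\alpha=\mu/p'(\overline\vr)$ and $J(\zeta,V)=(\zeta,-V)$, and define
\[
Z_\ep(t)=S(t/\ep)e^{\alpha t\cL^2}Z_0,\qquad Z_\ep^\sharp=\ep J\cL Z_\ep .
\]
The operator $\cL^2$ is self-adjoint and nonpositive, and $J\cL=-\cL J$. Hence $\tn{Z_\ep}\lesssim1$, $\tn{Z_\ep^\sharp}\lesssim\ep$, and
\[
(\p_t+\ep^{-1}\cL)Z_\ep=\alpha\cL^2Z_\ep,\qquad(\p_t+\ep^{-1}\cL)Z_\ep^\sharp=-2J\cL^2Z_\ep+\ep\alpha J\cL^3Z_\ep .
\]
Using $Z_\ep^\sharp$ in \eqref{W}, and differentiating $\la Z_\ep,Z_\ep^\sharp\ra$ in time, we find
\begin{equation}\label{osc}
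\int_0^t\la y,J\cL^2Z_\ep\ra=O(\ep)\qquad\text{for }y=Y\text{ and for }y=Z_\ep .
\end{equation}

Let $v$ and $w$ be the velocity components of $y$ and $Z_\ep$. Since $w$ is a gradient,
\[
\A(y,Z_\ep)+\alpha\la y,(1-J)\cL^2Z_\ep\ra=2\int_\Omega v\cdot\Big(\alpha b\nabla\big(P''(b)\Div(bw)\big)-\mu\Div(b\nabla w)\Big).
\]
By the choice of $\alpha$, the integrand vanishes outside the support of $G$. The right-hand side is therefore $O(\|y\|\|Z_\ep\|_{W^{2,\infty}})$. By \eqref{disp} and \eqref{osc},
\[
\alpha\int_0^t\la y,\cL^2Z_\ep\ra=-\int_0^t\A(y,Z_\ep)+o(1)\qquad\text{for }y=Y\text{ and for }y=Z_\ep .
\]

Next use $Z_\ep$ in \eqref{W}. The terms with $\B$ and $R$ tend to zero by \eqref{disp}. Computing also the derivative of $\|Z_\ep\|^2$, we obtain
\[
\la Y,Z_\ep\ra(t)=\la Y_0,Z_0\ra-2\int_0^t\A(Y,Z_\ep)+o(1),\qquad
\frac12\|Z_\ep(t)\|^2=\frac12\|Z_0\|^2-\int_0^t\A(Z_\ep,Z_\ep)+o(1).
\]

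Finally, take $Z=V+Z_\ep$ in \eqref{E}, with $V\in C_c^\infty([0,T]\times\R^3;\R^3)$. By \eqref{disp}, $\int_0^t\A(V,Z_\ep)\to0$. The last two identities then give
\[
\frac12\|(Y-Z_\ep)(t)\|^2+\frac12\int_\Omega\tr R(t)+\int_0^t\big(2\A(Y,V)-\A(V,V)\big)\le\frac12\|Y_0-Z_0\|^2+o(1).
\]
Since $Z_\ep\in X_a$, we have $\|Y-Z_\ep\|\ge\|\PP z\|$, and $\PP z(t)\rightharpoonup U(t)$ for a.e.\ $t$. Take the upper limit as $\ep\to0$. Then let $V\to U$ in $L^2_tH^1_x$, and let $Z_0$ tend to the $X_a$ component of $Y_0$. The result is \eqref{LE} with $\Xi=U$. This completes the proof of Theorem \ref{T1}. \qed

\section{Convergence without renormalization}\label{s:ws}

We now prove Theorem \ref{T2}. The relations \eqref{LW} and \eqref{LE} are available in both domains. We combine them with a weak--strong uniqueness argument in which the energy defect controls the defect in the equation, as in \cite{BDS,FKM}.

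\subsection{A regular solution of the averaged system}

\begin{Lemma}\label{l:reg}
Under the hypotheses of Theorem \ref{T2}, with $\Omega=\T^3$, there is $W^*\in L^\infty_tH^2_x\cap L^2_tH^3_x$, with values in $X_a$ and with $\p_tW^*\in L^\infty_tL^2_x$, such that $\Xi^*=U^*+W^*$ satisfies $\Xi^*(0)=Y_0$ and
\begin{equation}\label{star}
\la\p_t\Xi^*,Z\ra=\oB(\Xi^*,\Xi^*,Z)-\oA(\Xi^*,Z)\qquad\text{for all }Z\in H^1 .
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma \ref{l:av}(iii), for $Z\in X_s$ equation \eqref{star} is the equation of $U^*$. For $Z\in X_a$ it reads
\[
\la\p_tW^*,Z\ra+\oA(W^*,Z)=2\oB(U^*,W^*,Z)+\oB(W^*,W^*,Z).
\]
Let $W_n$ be the Galerkin approximation of this equation in the range of $\Pi_n$. Take $Z=(-\cL^2)^kW_n$ with $k=0,1,2$.

The forms $\oA$ and $\oB(U^*,\cdot,\cdot)$ are invariant under $S(\tau)$, so $\cL$ is antisymmetric for both. Hence $\oA(W_n,Z)=\oA(\cL^kW_n,\cL^kW_n)$, and $\oB(U^*,W_n,Z)=0$ by Lemma \ref{l:av}(iv). For $(\zeta,w)=S\cL^kW_n$, integration by parts in $\tau$ and $x$ gives
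\[
\cM\int_\Omega b|\nabla(P''(b)\zeta)|^2=\cM\int_\Omega P''(b)|\Div(bw)|^2\lesssim\cM\int_\Omega b|\D w|^2 .
\]
The inequality uses that $w$ is a periodic gradient. It follows that $\oA(W_n,Z)\ge c\|\cL^{k+1}W_n\|^2$.

For $k=0$ the cubic term vanishes, so $W_n$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$. For $k=1,2$, Lemma \ref{l:av}(i) bounds the cubic term by $C\|W_n\|_{k+1}\,\cM\|\Gamma(SW_n)\|_k$. By \eqref{Str}, and because $H^2$ is an algebra,
\[
\cM\|\Gamma(SW_n)\|_1\lesssim\|W_n\|^{1/2}\|W_n\|_1\|W_n\|_2^{1/2},\qquad\cM\|\Gamma(SW_n)\|_2\lesssim\|W_n\|_2^2 .
\]
Put $y_k=\|W_n\|^2+\|\cL^kW_n\|^2$. Young's inequality gives
\[
y_k'+cy_{k+1}\le C(1+y_k)y_k,\qquad k=1,2 .
\]
We know that $y_1$ is bounded in $L^1(0,T)$. Gr\"onwall's lemma, applied for $k=1$ and then for $k=2$, bounds $W_n$ in $L^\infty_tH^2_x\cap L^2_tH^3_x$. The equation then bounds $\p_tW_n$ in $L^\infty_tL^2_x$, and we pass to the limit by the Aubin--Lions lemma.
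\end{proof}

The corrector $w_\ep(t)$ is the velocity component of $S(t/\ep)W^*(t)$. If $Y_0\in X_s$, then $W^*=0$.

\subsection{Conclusion of the proof of Theorem \ref{T2}}

On $\T^3$, take $\Xi^*$ from Lemma \ref{l:reg}. On $\R^3$, take $\Xi^*=U^*$; then \eqref{star} holds for $Z\in X_s\cap H^1$, with the conventions \eqref{conv}. In both cases $\Xi^*\in L^2_tH^3_x$, $\p_t\Xi^*\in L^\infty_tL^2_x$ and $\Xi^*(0)=\Xi(0)$. By mollification in time, we may take $Z=\Xi^*$ in \eqref{LW}.

Let $\Psi=\Xi-\Xi^*$. Polarizing $\oB(Z,Z,Z)=0$ gives $\oB(\Xi^*,\Xi^*,\Psi)+2\oB(\Psi,\Xi^*,\Xi^*)=0$. Consequently,
\[
\oB(\Xi^*,\Xi^*,\Xi)+\oB(\Xi,\Xi,\Xi^*)=\oB(\Psi,\Psi,\Xi^*).
\]
Combine \eqref{LE}, \eqref{LW} with $Z=\Xi^*$, and \eqref{star} with $Z=\Xi$ and $Z=\Xi^*$. For a.e.\ $t$ we get
\[
\frac12\|\Psi(t)\|^2+\frac12d(t)+\int_0^t\oA(\Psi,\Psi)\le\int_0^t\big(Cd\,\|\Xi^*\|_3-\oB(\Psi,\Psi,\Xi^*)\big)\lesssim\int_0^t\|\Xi^*\|_3\big(\|\Psi\|^2+d\big).
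\]
By Gr\"onwall's lemma, $\Xi=\Xi^*$ and $d=0$ a.e.

By Fatou's lemma, $\sqrt\vr u\one_\cN\to0$ in $L^2_{t,x}$. Lemma \ref{l:trunc} then shows that $\sqrt\vr u-\sqrt b\,z\to0$ in $L^2_{t,x}$. On $\T^3$ we have $z-U^*-w_\ep\to0$ in $L^2_{t,x}$, and on $\R^3$ we have \eqref{loc}. The limit does not depend on the subsequence, so the whole family converges. \qed

\section{Concluding remarks}\label{s:end}

Two questions are left open.

First, we do not know whether every weak solution in the sense of Definition \ref{d:weak} is renormalized. The proof of Lemma \ref{l:chain} needs a bounded truncation of the velocity as a starting point, because $|u|^2|\nabla\vr|$ is not known to be integrable. A positive answer would remove that hypothesis from Theorem \ref{T1}. Without it, we obtain for all times the relations \eqref{LW} and, under \eqref{EI} and \eqref{D2}, \eqref{LE}. We prove that their defect $d$ vanishes only in the setting of Theorem \ref{T2}.

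Second, on the torus Proposition \ref{p:key} shows that concentrations of kinetic energy do not affect the limit equation, but it does not show that they are absent. The argument of Section \ref{s:R} excludes them locally in $\R^3$. It has no periodic counterpart, since the torus carries nonzero nonnegative divergence-free matrix measures.

\end{document}
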